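\documentclass[aps,pre,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Power series of the inhomogeneous exclusion process on a lattice of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the power series for the steady state of the inhomogeneous totally asymmetric simple exclusion process (TASEP) depends on the number of sites $L$, for arbitrary site-dependent hopping rates. The series in the entrance rate $\alpha$ is proved to converge, for every $L$, when $|\alpha|$ is less than $1/15$ of the smallest hopping rate, and the truncation error of the current is bounded at all orders independently of $L$. For the total density we find the quadratic term in closed form, with a remainder that is controlled uniformly in $L$, and show that it differs from the mean-field prediction. The higher terms of the density behave differently: the coefficient of $\alpha^n$, $n\geq3$, grows at most as $L^{(n-3)/2+o(1)}$, and this exponent is attained for $n=4$ and for infinitely many other orders. In particular the quartic coefficient generically diverges as $\sqrt{L}$, and we compute the universal constant in this divergence exactly using random matrices. The series for the density therefore has no term-by-term thermodynamic limit.
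\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

The totally asymmetric simple exclusion process (TASEP) describes particles that hop in one direction along a lattice and cannot share a site. It was proposed as a model of ribosomes moving along an mRNA~\cite{MGP} and has since become a standard example of a system driven out of equilibrium by two reservoirs. If all hopping rates are equal, its steady state is known exactly~\cite{DEHP}.

No such solution is available for the \emph{inhomogeneous} TASEP, in which each site has its own hopping rate. This model is usually treated in the mean-field approximation~\cite{Shaw}, or in a hydrodynamic limit that requires the rates to vary slowly~\cite{Erdmann}. Rigorous work on random rates has concentrated on the maximal current~\cite{Bahadoran,Sly}.

A different approach is to expand the steady state in the entrance rate $\alpha$, which is small in translation. Building on Refs.~\cite{SN13,SNCR}, Szavits-Nossan, Romano and Ciandrini~\cite{SRC} derived a recursion for the coefficients of this series. They obtained closed formulas for the current through third order and for the total density at first order. The method was later extended to more detailed models~\cite{Scott} and has been implemented numerically to arbitrary order~\cite{TASEPy}. Related light-traffic expansions are known in queueing theory, where analyticity has been proved for networks of fixed size~\cite{Reiman,Zazanis,Baccelli,Hasenfuss}. For a single slow bond, the low-order coefficients of the current are known to be independent of the system size~\cite{Janowsky}, and the convergence of that series was taken as an assumption in Ref.~\cite{Costin}.

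The main difficulty is the dependence on the number of sites $L$. The $n$-th order involves only configurations with at most $n$ particles, whereas the lattice typically holds of the order of $\alpha L$ particles. The recursion therefore does not explain why a few terms should be accurate on a long lattice. To our knowledge, the radius of convergence, the truncation error and the growth of the coefficients with $L$ have not been estimated.

In this paper we address these three questions for arbitrary hopping rates. We prove that the series for the whole steady state converges in a disc that does not depend on $L$, and we bound the error of the current at every order. We then find the second-order term of the total density in closed form. Finally, we show that the density coefficients of higher order diverge with $L$, and we identify the exponent and the amplitude of the divergence. The natural variable for these terms turns out to be $\alpha\sqrt{L}$, rather than $\alpha$ or $\alpha L$.

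Section~\ref{process} defines the model and its representation by paths, and Section~\ref{results} states the results. Convergence is proved in Section~\ref{convergence}. The density is treated at second order in Section~\ref{second} and at higher orders in Section~\ref{higher}. We conclude in Section~\ref{conclusion}.

\section{Inhomogeneous exclusion process}
\label{process}

\subsection{The model}

The lattice has $L\geq2$ sites with occupancies $\tau_i\in\{0,1\}$. The transitions are
\begin{equation}
0_1\overset{\alpha}{\rightarrow}1_1,\qquad
1_i0_{i+1}\overset{\omega_i}{\rightarrow}0_i1_{i+1},\qquad
1_L\overset{\beta}{\rightarrow}0_L,
\end{equation}
where $1\leq i\leq L-1$, and we write $\omega_L=\beta$. We choose the unit of time so that
\begin{equation}
\omega_i\geq1,\qquad i=1,\dots,L.
\end{equation}
The rates are otherwise arbitrary. It is convenient to use the mean waiting times $t_i=1/\omega_i$ and their averages
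\begin{equation}
\overline{t}=\frac1L\sum_{i=1}^Lt_i,\qquad
\overline{t^2}=\frac1L\sum_{i=1}^Lt_i^2,\qquad V=L\overline{t^2}.
\end{equation}

Let $P(C)$ be the steady-state probability of a configuration $C$, let $\langle\cdot\rangle$ be the corresponding average, and let $\rho_i=\langle\tau_i\rangle$. The current is $J=\alpha(1-\rho_1)$ and the total density is $\rho=L^{-1}\sum_i\rho_i$. All of these are rational functions of $\alpha$ that are regular at $\alpha=0$~\cite{SRC}, and we write
\begin{equation}
J=\sum_{n\geq1}J_n\alpha^n,\qquad \rho=\sum_{n\geq1}\rho^{(n)}\alpha^n.
\end{equation}
The empty lattice is denoted by $\emptyset$, and $x^+=\max(x,0)$. The letter $K$ stands for a finite constant that may change from line to line. It does not depend on $L$, $\alpha$ or the rates, and its other dependences are shown as subscripts.

\subsection{Solution using paths}
\label{paths}

We start from the empty lattice and label the particles by consecutive integers as they enter. Let $G(k,0)$ be the time at which particle $k$ enters and $G(k,i)$ the time at which it leaves site $i$. A move becomes possible once the particle has arrived and its predecessor has vacated the next site. Hence
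\begin{equation}
G(k,i)=\xi_{k,i}+\max\{G(k,i-1),G(k-1,i+1)\},
\label{recursion}
\end{equation}
where terms that do not exist are omitted. The waiting times $\xi_{k,i}$ are independent and exponential, with rate $\alpha$ for $i=0$ and $\omega_i$ for $i\geq1$.

We call $k$ the row, $i$ the column and $\xi_{k,i}$ the weight of the point $(k,i)$. A \emph{path} lies in the columns $0,\dots,L$ and has steps $(k,i)\to(k,i+1)$ and $(k,i)\to(k+1,i-1)$. By Eq.~(\ref{recursion}), $G(k,i)$ is the largest total weight of a path that starts in column $0$ of the first row and ends at $(k,i)$. A \emph{bulk path} is one that avoids column $0$.

In the coordinates $(k,k+i)$, a path from $(j,1)$ to $(k,i)$ is an up-right path across a rectangle with sides $a=k-j+1$ and $b=k-j+i$. We place the variables $\omega_i\xi_{k,i}\geq\xi_{k,i}$ at the points of the rectangle with $1\leq i\leq L$, and fresh unit exponentials elsewhere. The weight that the path collects outside column $0$ is then at most $\hat G(a,b)$, the largest weight of an up-right path across an $a\times b$ array of independent unit exponentials. This variable is independent of column $0$, and it satisfies
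\begin{equation}
\E\,e^{\theta\hat G(a,b)}\leq r^{a+b},\qquad r=\frac{1+\theta}{1-\theta},\quad 0<\theta<1.
\label{mgf}
\end{equation}
Equation~(\ref{mgf}) is the case $w=1-z=(1+\theta)/2$ of the bound $\E e^{(w-z)\hat G(a,b)}\leq(w/z)^a[(1-z)/(1-w)]^b$, which holds for $0<z<w<1$~\cite{Rains,Emrah}.

\section{Power series of the steady state}

\subsection{Main results}
\label{results}

\textit{Convergence}. Let $F$ be any function of $\tau_1,\dots,\tau_\ell$ with values in $[0,1]$, and let $0<\theta<1$. Then $\langle F\rangle$ has no poles in the ellipse $r^2|\alpha|-\operatorname{Re}\alpha<\theta$, where it satisfies
\begin{equation}
|\langle F\rangle-F(\emptyset)|\leq\frac{r^{\ell+1}|\alpha|}{\theta+\operatorname{Re}\alpha-r^2|\alpha|}.
\label{R1}
\end{equation}
For $n\geq1$, its coefficient of $\alpha^n$ is at most $6\cdot2^\ell\,15^{n-1}$ in modulus. This coefficient is the same for all lattices with $L\geq\ell+n-1$ that share the rates $\omega_1,\dots,\omega_{\ell+n-1}$.

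Taking $\ell=L$ shows that the series for every $P(C)$ converges for $|\alpha|<1/15$. Taking $F=\tau_1$ gives $|J_n|\leq12\cdot15^{n-2}$ for $n\geq2$, and hence
\begin{equation}
\Big|J-\sum_{p=1}^nJ_p\alpha^p\Big|\leq\frac{12\alpha^2(15\alpha)^{n-1}}{1-15\alpha},\quad 0<\alpha<\frac1{15}.
\label{Jerror}
\end{equation}
The ellipses cover the interval $0\leq\alpha<1/4$. The value $1/4$ is optimal, in the sense that $J$ is not bounded uniformly over all lattices in any complex neighbourhood of $[0,1/4]$.

\textit{Density at second order}. For all $L$, all rates and all $\alpha>0$,
\begin{equation}
\Big|\rho-\overline t\,\alpha-\big(\overline{t^2}-t_1\overline t\,\big)\alpha^2\Big|
\leq K\Big(\alpha^3+\frac{\alpha^2}{\sqrt L}\Big).
\label{R2}
\end{equation}
In particular $\rho^{(2)}=\overline{t^2}-t_1\overline t+O(L^{-1/2})$.

\textit{Density at higher orders}. For every $n\geq3$ and $\varepsilon>0$,
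\begin{equation}
|\rho^{(n)}|\leq K_{n,\varepsilon}\,L^{(n-3)/2+\varepsilon}.
\label{R3a}
\end{equation}
Next, take any sequence of lattices with $L\to\infty$ along which $\overline{t^2}$ stays bounded away from zero. Let $\Delta$ denote the change in a quantity when $t_1$ is changed from one fixed value in $(0,1]$ to another, with all other rates kept the same. Then for $n\geq4$
\begin{equation}
\frac{\Delta\rho^{(n)}}{L^{(n-3)/2}}=-\zeta_{n-1}\big(\overline{t^2}\big)^{(n-1)/2}\Delta t_1+o(1).
\label{R3b}
\end{equation}
The numbers $\zeta_p$, defined in Eq.~(\ref{zetap}), do not depend on the rates. Infinitely many of them are non-zero, and
\begin{equation}
\zeta_3=\frac{15579\arctan\sqrt2+2131\sqrt2}{2304\,\pi^{3/2}}-\frac{227}{96\sqrt\pi}\approx0.0609.
\label{zeta3}
\end{equation}
Thus, given the other rates, there is at most one value of $\omega_1$ for which $\rho^{(4)}=o(\sqrt L)$.

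\subsection{Convergence of the series}
\label{convergence}

\subsubsection{An integral formula for the steady state}

We run two copies $C_u^+$ and $C_u$ of the process in time $u$. The first starts with one particle at site $1$ and the second starts empty. They use the same Poisson clocks for the entrance attempts and for the jumps from each site.

The only transition out of $\emptyset$ is an entrance, so the backward equation reads
\begin{equation}
\frac{d}{du}\E F(C_u)=\alpha\,\E[F(C^+_u)-F(C_u)].
\end{equation}
Let $g_N(u)$ be the expectation on the right, conditioned on $N$ entrance attempts in $[0,u]$. It does not depend on $\alpha$, because the times of these attempts are uniformly distributed. Integrating over $u$ gives, for $\alpha>0$,
\begin{equation}
\langle F\rangle=F(\emptyset)+\alpha\int_0^\infty\!du\,e^{-\alpha u}\sum_{N\geq0}\frac{(\alpha u)^N}{N!}g_N(u).
\label{integral}
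\end{equation}
Conditioning on the arrivals in this way is the usual starting point of light-traffic expansions~\cite{Reiman,Zazanis}. What we need is a bound on $g_N$ that does not involve $L$.

\subsubsection{Proof that the two copies soon agree near the entrance}

Until they merge, the two copies differ by one second-class particle. It hops forwards into empty sites and exchanges places with any particle that jumps onto it from behind. It disappears when it exits, or when an entrance attempt finds it at site $1$. We follow it through the array of weights, in the spirit of Ref.~\cite{Pimentel}.

We number the particles of $C^+$ by $k=1,2,\dots$ and regard the second-class particle as a mark carried by one of them. The mark starts on particle $1$ at site $y_1=1$. It passes from particle $k$ to particle $k+1$ only when the latter stands directly behind the former, say at site $y_{k+1}$. Clearly $y_{k+1}+1\geq y_k$.

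The copy $C^+$ obeys Eq.~(\ref{recursion}) for $i\geq1$, with $G(1,0)=0$. Its waiting times $\xi_{k,i}$, $i\geq1$, remain independent exponentials when we condition on the entrance attempts. Let $D(k,i)$ be the largest weight of a bulk path from $(1,1)$ to $(k,i)$. We claim that for every particle $k$ that receives the mark
\begin{equation}
G(k,i)\leq D(k,i),\qquad i\geq y_k.
\end{equation}
For $k=1$ this is an equality. At $i=y_{k+1}$, particle $k+1$ is blocked by particle $k$. Therefore $G(k+1,i)=\xi_{k+1,i}+G(k,i+1)$, and the claim follows from the claim for $k$. For larger $i$, both terms in the maximum in Eq.~(\ref{recursion}) are covered by induction.

If $F(C_u^+)\neq F(C_u)$, then at time $u$ the mark is on a particle $k\leq N+1$ at a site $i$ with $y_k\leq i\leq\ell$. It follows that $u<G(k,i)\leq\hat G(N+1,N+\ell)$. Markov's inequality and Eq.~(\ref{mgf}) give
\begin{equation}
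|g_N(u)|\leq r^{2N+\ell+1}e^{-\theta u}.
\label{gbound}
\end{equation}

For complex $\alpha$, the integrand in Eq.~(\ref{integral}) is thus bounded by $r^{\ell+1}\exp[-(\theta+\operatorname{Re}\alpha-r^2|\alpha|)u]$. The integral is analytic in the ellipse and agrees with the rational function $\langle F\rangle$ for small $\alpha>0$. This proves Eq.~(\ref{R1}).

The ellipse meets the positive axis at $\theta/(r^2-1)=(1-\theta)^2/4$, which tends to $1/4$ as $\theta\to0$. Each ellipse is convex and contains the origin, so Mittag-Leffler summation~\cite{Hardy} recovers the steady state from its series on the whole interval. For example,
\begin{equation}
J=\lim_{\delta\to0^+}\sum_{n\geq1}\frac{J_n\alpha^n}{\Gamma(1+\delta n)},\qquad0\leq\alpha<\frac14.
\end{equation}

\subsubsection{Coefficients of arbitrary order}

By Eq.~(\ref{gbound}) we may expand Eq.~(\ref{integral}) term by term for small $|\alpha|$. The coefficient of $\alpha^n$ is
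\begin{equation}
\sum_{N=0}^{n-1}\frac{(-1)^{n-1-N}}{N!\,(n-1-N)!}\int_0^\infty u^{n-1}g_N(u)\,du.
\label{coefficient}
\end{equation}
For $\theta=1/3$ we have $r=2$, and this is at most $2^{\ell+1}5^{n-1}3^n=6\cdot2^\ell\,15^{n-1}$ in modulus.

At most $n$ particles contribute to Eq.~(\ref{coefficient}). By Eq.~(\ref{recursion}), the motion of particle $k$ through the first $\ell$ sites is determined by the entrance attempts and by the weights $\xi_{j,i}$ with $j\leq k$ and $i\leq\ell+k-j$. Only the rates $\omega_1,\dots,\omega_{\ell+n-1}$ can therefore appear. In particular, $J_n$ depends only on $\omega_1,\dots,\omega_{n-1}$. This is the analogue of the property found for a slow bond in Ref.~\cite{Janowsky}.

\textit{Example}. To find the current through fourth order for $L\geq3$, it is enough to solve the case $L=3$. With $b=\langle\tau_1\tau_2\rangle$, conservation of the current gives $J=\alpha(1-t_1J-b)$ and $\rho_2=t_2J+\langle\tau_2\tau_3\rangle$. Stationarity of $b$ gives $\omega_2(b-\langle\tau_1\tau_2\tau_3\rangle)=\alpha(\rho_2-b)$. To leading order in $\alpha$, the remaining stationarity equations are
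\begin{align*}
(\omega_1+\omega_3)\langle\tau_1\tau_3\rangle&=\alpha^2(t_2+t_3),\\
\omega_3\langle\tau_2\tau_3\rangle&=\omega_1\langle\tau_1\tau_3\rangle,\\
\omega_3\langle\tau_1\tau_2\tau_3\rangle&=\alpha\langle\tau_2\tau_3\rangle.
\end{align*}
Solving them yields $J_1=1$, $J_2=-t_1$ and
\begin{equation}
J_3=t_1^2-t_2^2,\quad
J_4=t_2^3+2t_1t_2^2-t_1^3-\frac{t_3^2(t_2+t_3)^2}{t_1+t_3}.
\end{equation}
In Ref.~\cite{SRC}, $J_3$ is written as a sum over all sites. That sum telescopes to the value above, once its boundary term $\delta_{j,L}/\omega_L$ is read as $\delta_{j,L}/\omega_1$, as the second-order coefficients given there require.

\subsubsection{Proof that the value $1/4$ is optimal}

Suppose that $J$ is bounded, uniformly over all lattices, in a connected complex neighbourhood of $[0,1/4]$. Take $L=2n$, with $\omega_i=n$ for $i\leq n$ and $\omega_i=1$ for $i>n$. For fixed $p\geq2$, the coefficient $J_p$ eventually involves only the fast sites. It is then proportional to $n^{1-p}$ and tends to zero. By Vitali's theorem $J\to\alpha$ throughout the neighbourhood, including at some real $\alpha>1/4$.

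On the other hand, setting the weights in the columns $0,\dots,n$ to zero can only decrease the passage times. Hence $J$ is at most the current of a homogeneous lattice with $n-1$ sites and unit boundary rates, which tends to $1/4$~\cite{DEHP}. This is a contradiction.

\subsection{Density at second order}
\label{second}

\subsubsection{The transit time}

By Little's law~\cite{Kelly}, $L\rho=JT$, where $T$ is the mean time that a particle spends on the lattice in the steady state. We write $T=\sum_pT_p\alpha^p$.

From now on the particles are labelled $-n,\dots,0$, and $\Theta_n=G(0,L)-G(0,0)$ is the transit time of a particle with $n$ predecessors. The configurations at successive entrances form a finite Markov chain, in which the one-particle state can be reached from every state in one step. Therefore $T=\lim_n\E\Theta_n$.

Let $D_m$ be the largest weight of a bulk path from $(-m,1)$ to $(0,L)$, and let
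\begin{equation}
S_m=\sum_{k=-m+1}^0\xi_{k,0},\qquad S_0=0.
\end{equation}
The points $S_1<S_2<\dots$ form a Poisson process of rate $\alpha$ that is independent of the bulk weights. The sequence $D_m$ is increasing, and $\E D_0=L\overline t$. Splitting a path at its last visit to column $0$ gives
\begin{equation}
\Theta_n=\max_{0\leq m\leq n}(D_m-S_m-R_m),
\label{Theta}
\end{equation}
where $R_m=G(0,0)-G(-m,0)-S_m\geq0$ is the total time that the last $m$ predecessors spend at site $1$.

We bound $T$ from both sides by exactly solvable systems. In doing so we assume $\alpha\leq1/128$ and set
\begin{equation}
\gamma=32\alpha+\frac1{4\sqrt L},\qquad\nu=\frac\alpha\gamma.
\end{equation}
Then $\gamma\leq1/2$ and $\nu\leq\min(1/32,4\alpha\sqrt L)$, and $\gamma\xi_{k,0}$ is exponential with rate $\nu$.

\subsubsection{Upper bound}

Let $\lambda=\alpha/(1-\gamma)\leq2\alpha$. In Appendix~\ref{appendix_a} we construct variables $H(k,i)$ with the following three properties.

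(i) The variables $H$ satisfy Eq.~(\ref{recursion}) for $i\geq1$, with $=$ replaced by $\geq$.

(ii) In each row, $H(k,i)-H(k,i-1)$ is exponential with rate $\omega_i-\lambda$.

(iii) $H(k,0)-H(k-1,0)=Y_k+(1-\gamma)\xi_{k,0}$, where the $Y_k$ are independent exponentials of rate $1-\lambda$, and $Y_k$ is independent of $\xi_{k,0}$.

Summing (i) along a bulk path gives $D_m\leq H(0,L)-H(-m,0)$. We drop $R_m$ from Eq.~(\ref{Theta}) and use (ii) and (iii), which gives
\begin{equation}
\E\Theta_n\leq\sum_{i=1}^L\frac1{\omega_i-\lambda}+\sum_{m=1}^n\E\Big(\sum_{k=-m+1}^0\!\!Y_k-\gamma S_m\Big)^{+}.
\end{equation}
The term $m=1$ equals $\nu/[(1-\lambda)(1-\lambda+\nu)]\leq4\nu$. For $m\geq2$ we use $x^+\leq3e^{x/8}$ and the Cauchy--Schwarz inequality. Since $\E e^{Y_k/4}\leq2$ and $\E e^{-\gamma\xi_{k,0}/4}\leq4\nu$, the term is at most $3(8\nu)^{m/2}$. Summing over $m$,
\begin{equation}
T\leq\sum_{i=1}^L\frac1{\omega_i-\lambda}+52\nu.
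\label{upper}
\end{equation}

\subsubsection{Lower bound}

Here we remove the blocking, as in the zero-range bounds on the current of the disordered TASEP~\cite{Krug}. Let $D^{\rm q}_m$ be defined like $D_m$, but with the step $(k,i)\to(k+1,i)$ in place of $(k,i)\to(k+1,i-1)$. Equation~(\ref{recursion}) implies $G(k,i-1)\geq G(k-1,i)$, so that $G(0,L)\geq G(-m,0)+D_m^{\rm q}$. Hence
\begin{equation}
\Theta_n\geq\max_{m\leq n}[D_m^{\rm q}-(1+\gamma)S_m]-\max_{m\leq n}(R_m-\gamma S_m).
\label{split}
\end{equation}
The first maximum is the transit time through $L$ exponential queues in series, with unlimited waiting room and Poisson arrivals at rate $\lambda'=\alpha/(1+\gamma)$. As $n\to\infty$ its mean increases to $\sum_i1/(\omega_i-\lambda')$~\cite{Kelly}.

To bound $R_m$ for $m\geq1$, we follow the optimal path to $(0,0)$. Let $(-j,0)$ be its last point in column $0$ with $j\geq m$. After this point the path collects at most $S_m$ in column $0$, and at most $\hat G(j,j)$ elsewhere. Since $G(-j,0)\leq G(-m,0)-(S_j-S_m)$, we get
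\begin{equation}
R_m-\gamma S_m\leq\hat G(j,j)-\gamma S_j.
\end{equation}
We now use $x^+\leq(3/e)e^{x/3}$ and Eq.~(\ref{mgf}) with $\theta=1/3$. The second maximum in Eq.~(\ref{split}) then has mean at most $(3/e)\sum_{j\geq1}4^j(3\nu)^j\leq22\nu$. Therefore
\begin{equation}
T\geq\sum_{i=1}^L\frac1{\omega_i-\lambda'}-22\nu.
\label{lower}
\end{equation}

Both $\lambda$ and $\lambda'$ differ from $\alpha$ by at most $2\alpha\gamma$. Expanding the sums in Eqs.~(\ref{upper}) and (\ref{lower}) gives
\begin{equation}
|T-L\overline t-\alpha V|\leq K(\alpha^2L+\alpha\sqrt L),\quad\alpha\leq\frac1{128}.
\label{Tbound}
\end{equation}
Multiplying by $J/L$ and using Eq.~(\ref{Jerror}) with $n=2$ proves Eq.~(\ref{R2}) for $\alpha\leq1/128$. For larger $\alpha$, Eq.~(\ref{R2}) follows from $0\leq\rho\leq1$ by increasing $K$.

\subsubsection{Comparison with the mean-field approximation}

The mean-field equations give $\rho^{(2)}_{MF}=L^{-1}\sum_{i<L}t_it_{i+1}-t_1\overline t$~\cite{SRC}. Subtracting this from the exact result,
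\begin{equation}
\rho^{(2)}-\rho^{(2)}_{MF}=\frac1{2L}\sum_{i=1}^{L-1}(t_i-t_{i+1})^2+O(L^{-1/2}).
\end{equation}
For independent, identically distributed rates the difference tends to the variance of $t_i$. The exact coefficient changes only by $O(L^{-1/2})$ when $\omega_2,\dots,\omega_L$ are reshuffled, so the dependence on their order that is predicted by mean-field theory is spurious at this order.

\subsection{Density at higher orders}
\label{higher}

\subsubsection{Series for the transit time}

Let $d_n=D_n-D_0$. By Eq.~(\ref{Theta}), both $\Theta_{n-1}$ and $\Theta_n$ lie between $D_0$ and $D_n$. We claim that
\begin{equation}
|\Theta_n-\Theta_{n-1}|\leq d_n\mathbf 1\{S_n\leq d_n\}.
\label{influence}
\end{equation}
Suppose that $S_n>d_n$. An optimal path $\pi$ from $(-n,0)$ to $(0,L)$ must then return to column $0$, say at a point $z$. Otherwise it would weigh less than the path that zigzags between columns $0$ and $1$ down to $(0,0)$ and then follows row $0$.

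Let $\pi'$ be an optimal path from $(-n,0)$ or $(-n+1,0)$ to $(0,0)$ or $(0,L)$. We compare the two paths at equal values of $2k+i$, a quantity that increases by one at each step. The column of $\pi'$ minus the column of $\pi$ is even and changes by at most $2$ per step. It is non-positive at both ends of $\pi'$ and non-negative at $z$. So $\pi'$ meets $\pi$ no later than $z$ and again no earlier than $z$, and it can be rerouted through $z$ without loss of weight. Both $\Theta_n$ and $\Theta_{n-1}$ therefore equal the same difference of passage times from $z$, which proves the claim.

Writing $T$ as a telescoping sum, we obtain
\begin{equation}
T=L\overline t+\sum_{n\geq1}\alpha^n\,\E\!\int\! dS\,e^{-\alpha S_n}(\Theta_n-\Theta_{n-1}).
\label{Tseries}
\end{equation}
The integral runs over $0<S_1<\dots<S_n$ and the expectation is over the bulk weights. Expansions of this type were obtained in Refs.~\cite{Baccelli,Hasenfuss} for networks in which no arrivals are lost.

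\subsubsection{Upper bound on the coefficients}

Let $X_k(i)=\sum_{j=1}^i(\xi_{k,j}-t_j)$ and $X_k^*=\max_i|X_k(i)|$. A bulk path from $(-m,1)$ to $(0,L)$ covers columns $b_{k-1}-1,\dots,b_k$ in row $k$, where $b_{-m-1}=2$, $b_0=L$ and $b_k\geq b_{k-1}-1$. Its weight is
\begin{equation}
L\overline t+\sum_{k=-m}^0[X_k(b_k)-X_k(b_{k-1}-2)]+\kappa,
\label{pathweight}
\end{equation}
where $0\leq\kappa\leq2m$. Hence $d_n\leq2n+3\sum_{k=-n}^0X_k^*$.

For $|v|\leq1/2$ we have $\E e^{vX_k(L)}\leq e^{v^2L}$. Doob's $L^2$ inequality then gives $\E e^{X_k^*/(2\sqrt L)}\leq8e^{1/4}$, and so
\begin{equation}
\E\,e^{d_n/(6\sqrt L)}\leq15^{n+1}.
\label{dn}
\end{equation}
By Eqs.~(\ref{influence}) and (\ref{dn}), for complex $|\alpha|\leq1/(12\sqrt L)$ the $n$-th term of Eq.~(\ref{Tseries}) is at most
\begin{equation*}
\frac{|\alpha|^n}{n!}\E\big[d_n^{\,n+1}e^{|\alpha|d_n}\big]\leq180\sqrt L\,(n+1)(180|\alpha|\sqrt L)^n.
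\end{equation*}
The series thus converges uniformly for $|\alpha|\leq1/(360\sqrt L)$. For $p\geq1$ it follows that $|T_p|\leq K^pL^{(p+1)/2}$ and
\begin{equation}
T_p=\sum_{n=1}^p\int dS\,\frac{(-S_n)^{p-n}}{(p-n)!}\,\E(\Theta_n-\Theta_{n-1}).
\label{Tp}
\end{equation}

The bound on $T_p$ can be improved using Eq.~(\ref{Tbound}). Consider
\begin{equation}
h(s)=T(s/\sqrt L)-L\overline t-sV/\sqrt L=\sum_{p\geq1}h_ps^p.
\end{equation}
We know that $|h_p|\leq K^p\sqrt L$, and that $|h(s)|\leq Ks$ for $0\leq s\leq1/128$. Fix an integer $q$ and let $s_0=cL^{-1/(2q)}$, where $c$ is a small absolute constant. On $[0,s_0]$ the terms with $p>q$ add up to at most $Ks_0$, so the Taylor polynomial of degree $q$ is also bounded there by $Ks_0$. All norms on polynomials of degree $q$ are equivalent, which gives $|h_p|s_0^p\leq K_qs_0$ for $p\leq q$. Taking $q$ large, we conclude that
\begin{equation}
|T_p|\leq K_{p,\varepsilon}L^{p/2+\varepsilon},\qquad p\geq2,
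\label{Tpbound}
\end{equation}
while $T_0$ and $T_1$ are $O(L)$. Equation~(\ref{R3a}) now follows from the bound on $J_j$ and
\begin{equation}
L\rho^{(n)}=T_{n-1}+\sum_{j=2}^nJ_jT_{n-j}.
\label{product}
\end{equation}

\subsubsection{Dependence on the first hopping rate}

We write $\xi_{k,1}=t_1e_k$ and use the same unit exponentials $e_k$ for both values of $t_1$. Then $|\Delta\Theta_n|\leq2\sum_{k=-n}^0e_k$. In Eq.~(\ref{Tp}) we substitute $S_m=\sqrt V\sigma_m$, and we let $L\to\infty$ with $n$ and $0=\sigma_0<\sigma_1<\dots<\sigma_n$ fixed.

A path from $(-n,0)$ to a point in column $0$ or $1$ stays within the columns $0,\dots,n+1$. The total bulk weight in this region is bounded in probability, whereas the gaps $S_m-S_{m-1}$ diverge. With probability tending to one, the optimal path to such a point therefore visits column $0$ in every row, which means that it zigzags between columns $0$ and $1$. Splitting the path to $(0,L)$ at its last visit to column $1$ then gives
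\begin{equation}
\Theta_n=\max_{m\leq n}\Big[D_m'-S_m+t_1\Big(e_0-\!\!\sum_{k=-m+1}^0\!\!e_k\Big)\Big].
\label{zigzag}
\end{equation}
Here $D'_m$ is the largest weight of a path from $(-m,2)$ to $(0,L)$ within the columns $i\geq2$. It is independent of $t_1$ and of the $e_k$.

As functions of $u=V^{-1}\sum_{j\leq i}t_j^2$, the walks $X_{-k}(i)/\sqrt V$ converge to independent standard Brownian motions $B_k(u)$. The Lindeberg condition holds because $t_j\leq1$ and $V\to\infty$. By Eq.~(\ref{pathweight}), restricted to the columns $i\geq2$, the variables $(D'_m-L\overline t)/\sqrt V$ converge jointly in distribution to the Brownian passage times of Glynn and Whitt~\cite{Glynn},
\begin{equation}
\mathcal D_m=\max\sum_{j=0}^m[B_j(u_j)-B_j(u_{j+1})].
\label{brownian}
\end{equation}
The maximum is over $0=u_{m+1}\leq u_m\leq\dots\leq u_0=1$.

Let $Z_n$ be the value of $m\leq n$ that maximises $\mathcal D_m-\sigma_m$. For almost every $\sigma$ it is almost surely unique. The two largest values of $D'_m-S_m$ then differ by an amount of order $\sqrt V$. With probability tending to one, the last term of Eq.~(\ref{zigzag}) does not affect which $m$ is the maximiser. The mean of its bracket is $1-m$, and $\Delta\Theta_n$ is uniformly integrable, so
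\begin{equation}
\E\,\Delta\Theta_n\to(1-\E Z_n)\,\Delta t_1.
\end{equation}

By Eqs.~(\ref{influence}) and (\ref{dn}) and the Cauchy--Schwarz inequality, $\E|\Delta(\Theta_n-\Theta_{n-1})|\leq K_ne^{-c\sigma_n}$. The constant $c>0$ depends only on the lower bound for $\overline{t^2}$. We may therefore take the limit inside Eq.~(\ref{Tp}), which gives $\Delta T_p/V^{p/2}\to-\zeta_p\Delta t_1$ with
\begin{equation}
\zeta_p=\sum_{n=1}^p\int d\sigma\,\frac{(-\sigma_n)^{p-n}}{(p-n)!}\,\E(Z_n-Z_{n-1}).
\label{zetap}
\end{equation}

For $n\geq4$, the sum over $j$ in Eq.~(\ref{product}) is $o(L^{(n-1)/2})$ by Eq.~(\ref{Tpbound}). This proves Eq.~(\ref{R3b}). We show in Appendix~\ref{appendix_b} that infinitely many $\zeta_p$ are non-zero, and we compute $\zeta_3$ in Appendix~\ref{appendix_c}.

\textit{Example}. If all rates equal $1$, the exact density profile~\cite{DEHP} gives $\rho^{(n)}=O(1/L)$ for $n\geq2$. Making only the first bond faster, $\omega_1>1$, changes this to
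\begin{equation}
\rho^{(4)}=\Big[\zeta_3\Big(1-\frac1{\omega_1}\Big)+o(1)\Big]\sqrt L.
\end{equation}
The series still converges for $|\alpha|<1/15$. There is no contradiction, because the bound on its coefficients in Section~\ref{results} contains the factor $2^L$.

\subsection{Power series in $\beta$}

Write $\omega_0=\alpha$. The map $\tau_i\to1-\tau_{L+1-i}$ turns the model into one with rates $\omega_{L-i}$, $i=0,\dots,L$. All of our results therefore hold for the series in $\beta$, provided $\alpha,\omega_1,\dots,\omega_{L-1}\geq1$. The density $\rho$ is replaced by $1-\rho$, and the rates $\omega_1,\dots,\omega_L$ are replaced by $\omega_{L-1},\dots,\omega_1,\alpha$.

\subsection{Other cases}

We have not determined the best radius of convergence that holds for all lattices. It is at least $1/15$. It is at most $(\sqrt2-1)/2$, because the poles of the homogeneous model accumulate on the curve $|\alpha(1-\alpha)|=1/4$, $\operatorname{Re}\alpha\leq1/2$~\cite{Blythe,Costin}. We have also not removed the $\varepsilon$ from Eq.~(\ref{R3a}), so we do not prove that $\rho^{(3)}$ is bounded. The constant in Eq.~(\ref{R2}) has not been optimised. Extended particles, and error bounds uniform in $i$ for the local densities $\rho_i$, are not treated here.

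\section{Conclusion}
\label{conclusion}

We have shown that the power series solution of the inhomogeneous TASEP converges in a disc that is set by the smallest hopping rate alone. For the current, $n$ terms require only the first $n-1$ rates and give an error that decreases geometrically with $n$, however many particles the lattice holds.

The total density behaves differently. Its first two terms are given by the first two moments of the mean waiting times and by $\omega_1$, with an error that is small on every lattice. From the fourth order onwards, the terms that depend on $\omega_1$ are organised by powers of $\alpha\sqrt L$. This has a simple meaning: the transit time of a particle fluctuates by an amount of order $\sqrt L$, so $\alpha\sqrt L$ measures the number of predecessors that it is likely to catch up with.

In applications to translation, adding terms is therefore a controlled way of improving the current for small $\alpha$. For the density on a long lattice, a truncation at fourth order can be less accurate than Eq.~(\ref{R2}). It would be useful to extend these estimates to extended particles and to the local densities measured in ribosome profiling.

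\appendix

\section{Construction of the variables $H(k,i)$}
\label{appendix_a}

We use the following form of Burke's theorem~\cite{Balazs}. If $x$, $y$ and $z$ are independent exponentials with rates $a$, $b$ and $a+b$, then so are
\begin{equation}
z+(x-y)^+,\qquad z+(y-x)^+,\qquad\min(x,y).
\label{burke}
\end{equation}

In row $-n-1$ we set $H(-n-1,0)=0$ and take independent exponential increments with rates $\omega_i-\lambda$. Suppose that row $k-1$ has been built, and that its increments $I_i=H(k-1,i)-H(k-1,i-1)$ have this joint law. We build row $k$ in two sweeps.

The first sweep runs from right to left. It moves a site of rate $1$ through the lattice, an idea related to the rate-exchanging maps of Ref.~\cite{Petrov}. We take fresh independent exponentials $U_L$ of rate $1-\lambda$ and $\eta_i$ of rate $\omega_i-1$, with $\eta_i=\infty$ if $\omega_i=1$. For $i=L,\dots,1$ we set
\begin{equation}
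I_i'=\min(U_i,\eta_i),\qquad U_{i-1}=I_i+(U_i-\eta_i)^+.
\end{equation}
If $\omega_i=1$, this step just exchanges two variables with the same law. By Eq.~(\ref{burke}) and induction, $U_0,I'_1,\dots,I'_L$ are independent exponentials with rates $1-\lambda,\omega_1-\lambda,\dots,\omega_L-\lambda$. The function $H'(i)=H(k-1,i)+U_i$ has increments $I_i+U_i-U_{i-1}=I_i'$. Since $U_i\geq I_{i+1}$, it satisfies
\begin{equation}
H'(i)\geq H(k-1,i+1),\qquad i<L.
\label{shift}
\end{equation}

The second sweep runs from left to right. We set
\begin{align}
H(k,0)&=H'(0)+(1-\gamma)\xi_{k,0},\\
H(k,i)&=\xi_{k,i}+\max\{H(k,i-1),H'(i)\}.
\end{align}
Together with Eq.~(\ref{shift}), this gives property (i). The difference $W_i=H(k,i)-H'(i)$ starts from $W_0=(1-\gamma)\xi_{k,0}$, which is exponential with rate $\lambda$, and
\begin{align}
W_i&=\xi_{k,i}+(W_{i-1}-I_i')^+,\\
H(k,i)-H(k,i-1)&=\xi_{k,i}+(I_i'-W_{i-1})^+.
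\end{align}
By Eq.~(\ref{burke}) and induction, the increments of row $k$ are again independent with rates $\omega_i-\lambda$. This proves (ii).

Finally, we take $Y_k=U_0$. It is independent of the $I_i'$ and of all the variables introduced after them. Hence it is independent of $\xi_{k,0}$ and of $(Y_{k+1},\dots,Y_0)$, which proves (iii).

\section{Generating function of the coefficients $\zeta_p$}
\label{appendix_b}

Let $\sigma_1<\sigma_2<\dots$ be an independent Poisson process of rate $s$, and let $\delta_m=\mathcal D_m-\mathcal D_0$. We define $Z=\lim_nZ_n$ and $\zeta(s)=\E Z$. Now $Z_n$ equals either $Z_{n-1}$ or $n$, and the second case requires $\sigma_n\leq\delta_n$. By monotone convergence
\begin{equation}
\zeta(s)=\sum_{n\geq1}s^n\,\E\!\int_{\sigma_n\leq\delta_n}\!\!d\sigma\,e^{-s\sigma_n}(Z_n-Z_{n-1}).
\label{zetaseries}
\end{equation}

We need the Brownian version of Burke's theorem~\cite{OConnell,Ferrari}. If the end time $u_0=1$ in Eq.~(\ref{brownian}) is replaced by a variable $u$, then $\max_{m\geq0}(\mathcal D_m-\sigma_m)$, as a function of $u$, is a standard Brownian motion with drift $s$.

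In particular $\E e^{\theta(\mathcal D_n-\sigma_n)}\leq e^{\theta s+\theta^2/2}$ for $\theta>0$. Choosing $s=\sqrt n$ gives $\E e^{\theta\mathcal D_n}\leq e^{2\theta\sqrt n+\theta^2/2}$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\E e^{\theta\delta_n}\leq e^{2\theta\sqrt n+2\theta^2}.
\label{deltan}
\end{equation}
For complex $|s|\leq R$, the $n$-th term of Eq.~(\ref{zetaseries}) is at most $nR^n\E[\delta_n^ne^{R\delta_n}]/n!\leq n2^{-n}\E e^{3R\delta_n}$, which is summable. Hence $\zeta$ is an entire function, and comparison with Eq.~(\ref{zetap}) shows that $\zeta(s)=\sum_{p\geq1}\zeta_ps^p$.

For real $s\geq1$, Eq.~(\ref{deltan}) gives
\begin{equation}
\Prob(Z=n)\leq\E e^{\delta_n-\sigma_n}\leq e^{2+2\sqrt n-n/(2s)}.
\end{equation}
This is at most $e^{2-n/(4s)}$ when $n\geq64s^2$, so $\zeta(s)\leq Ks^2$. Since $\zeta_3\neq0$ by Appendix~\ref{appendix_c}, $\zeta$ cannot be a polynomial. Therefore infinitely many $\zeta_p$ are non-zero.

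\section{Derivation of Eq.~(\ref{zeta3})}
\label{appendix_c}

We have $\zeta(s)=\sum_{m\geq1}\Prob(Z\geq m)$. By the estimates in Appendix~\ref{appendix_b}, the terms with $m\geq4$ add up to $O(s^4)$. By Burke's theorem, the rows $m,m+1,\dots$ act together as a single row in which $B_m$ has drift $s$. Removing this drift with the Cameron--Martin formula gives
\begin{equation}
\Prob(Z\geq m)=s^m\,\E\Big[e^{sB_m(1)-s^2/2}\!\int_{\mathcal R_m}\!\!e^{-s\sigma_m}d\sigma\Big].
\label{tail}
\end{equation}
The region $\mathcal R_m$ consists of the points $0<\sigma_1<\dots<\sigma_m$ with $\sigma_m-\sigma_j<\delta_m-\delta_j$ for $0\leq j<m$. Direct integration gives
\begin{align}
|\mathcal R_2|&=\tfrac12(\delta_2^2-\delta_1^2),\nonumber\\
\textstyle\int_{\mathcal R_2}\sigma_2\,d\sigma&=\tfrac13\delta_2^3-\tfrac12\delta_1^2\delta_2+\tfrac16\delta_1^3,\label{volumes}\\
|\mathcal R_3|&=\tfrac16(\delta_3^3-\delta_2^3)-\tfrac12\delta_1^2(\delta_3-\delta_2).\nonumber
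\end{align}

Let $A$ be a Hermitian matrix with density proportional to $e^{-\tr A^2/2}$, and let $A_N$ be its upper-left $N\times N$ block. Jointly for all $N$ up to the size of $A$, the variables $\mathcal D_{N-1}$ and $B_{N-1}(1)$ have the law of the largest eigenvalue of $A_N$ and the entry $A_{NN}$~\cite{Baryshnikov,Benaych}. For a given $N$, let $M$ be the traceless part of $A_N$, which is independent of $\tr A_N$. Let $\mu_N$ be the largest eigenvalue of $M$ and $\bar\mu_N=\E\mu_N$. Then $\delta_{N-1}=\mu_N-M_{11}$.

The matrix $M$ is a standard Gaussian vector in $N^2-1$ dimensions, on which unitary conjugation acts irreducibly. Given the spectrum, linear functions of $M$ therefore have mean zero, and the mean of a quadratic form $Q$ is proportional to $\tr M^2$. Since $\mu_N$ is homogeneous of degree one,
\begin{equation}
\E[\mu_NQ]=\frac{N^2}{N^2-1}\,\bar\mu_N\,\E Q.
\label{quadratic}
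\end{equation}

For $N=2$, $\sqrt2\mu_2$ is the length of a standard Gaussian vector in three dimensions. The first three moments of $\mu_2$ are thus $2/\sqrt\pi$, $3/2$ and $4/\sqrt\pi$. Also $\delta_1=2\mu_2U$ and $A_{11}-A_{22}=2\mu_2(1-2U)$, where $U$ is uniform on $[0,1]$ and independent of the spectra of $A_2,A_3,\dots$. It follows that $\E[\delta_1^2M_{11}]=-8/(3\sqrt\pi)$ for every $N\geq2$.

We apply Eq.~(\ref{quadratic}) with $Q=M_{11}^2$, $Q=4\mu_2^2/3$ and $Q=M_{11}M_{33}$ in turn, which gives
\begin{align}
\E\delta_{N-1}^3&=\E\mu_N^3+\frac{3N}{N+1}\bar\mu_N,\nonumber\\
\E[\delta_1^2\delta_{N-1}]&=\frac{2N^2}{N^2-1}\bar\mu_N+\frac8{3\sqrt\pi},\label{moments}\\
\E[\delta_2^2A_{33}]&=\tfrac34\bar\mu_3.\nonumber
\end{align}

For $N=3$, the characteristic equation $\mu_3^3=\frac12\mu_3\tr M^2+\frac13\tr M^3$ gives $\E\mu_3^3=9\bar\mu_3/2$. In polar coordinates $\mu_3=\sqrt{2/3}\,R\cos\phi$, with density proportional to $R^7e^{-R^2/2}\sin^23\phi$ on $|\phi|<\pi/3$. This gives $\bar\mu_3=27/(8\sqrt\pi)$.

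We can now collect the cubic terms. For $m=1$, we note that $A_{22}-\delta_1=\frac12\tr A_2-\mu_2$. Equation~(\ref{tail}) becomes $1-e^{-s^2/4}\E e^{-s\mu_2}$, whose cubic coefficient is $1/(6\sqrt\pi)$. For $m=2$, Eqs.~(\ref{volumes}) and (\ref{moments}) give the cubic coefficient
\begin{equation*}
\tfrac12\E[\delta_2^2A_{33}]-\E\big[\tfrac13\delta_2^3-\tfrac12\delta_1^2\delta_2+\tfrac16\delta_1^3\big]=-\tfrac34\bar\mu_3.
\end{equation*}
For $m=3$, the cubic coefficient is $\E|\mathcal R_3|=\frac16\E\mu_4^3-\frac23\bar\mu_4$. Altogether
\begin{equation}
\zeta_3=\frac I{24}-\frac{227}{96\sqrt\pi},\qquad I=4\E\mu_4^3-16\bar\mu_4.
\label{zeta3I}
\end{equation}

For $N=4$, the derivative of the characteristic polynomial of $M$ at $\mu_4$ is $4\mu_4^3-\mu_4\tr M^2-\frac13\tr M^3$. So $I$ is the mean of the product of the distances from the largest eigenvalue to the other three.

We write the four eigenvalues as $(\pm a\pm b\pm c)/2$, with an even number of minus signs and $a>b>|c|$. Their density is proportional to
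\begin{equation*}
w=(a^2-b^2)^2(a^2-c^2)^2(b^2-c^2)^2e^{-(a^2+b^2+c^2)/2},
\end{equation*}
whose integral over $a>b>c>0$ is $6(2\pi)^{3/2}$. The product of the distances is $(a+b)(a+c)(b+c)$, and its even part in $c$ is $a(b^2+c^2)+b(a^2+c^2)$. By symmetry in $a$ and $b$,
\begin{equation}
I=\frac1{6(2\pi)^{3/2}}\int_{a,b>c>0}a(b^2+c^2)\,w\,da\,db\,dc.
\end{equation}
With $y=b^2-c^2$, the integral over $a$ leaves
\begin{equation*}
(b^2+c^2)\,y^2(384-96y+8y^2)\,e^{-b^2/2-c^2}.
\end{equation*}
We put $c=b\tan\phi/\sqrt2$ and integrate over $b$. In terms of $v=(3\cos^2\phi-1)/2$ and $\phi_0=\arctan\sqrt2$, the result is
\begin{equation}
I=\frac{256}{3\pi^{3/2}}\int_0^{\phi_0}(6v^2-9v^3+4v^4+5v^5)\,d\phi.
\end{equation}

Let $v_k=\int_0^{\phi_0}v^k\,d\phi$, so that $v_0=\phi_0$ and $v_1=(\phi_0+\sqrt2)/4$. The function $v$ satisfies $v''=1-4v$ and $(v')^2=2+2v-4v^2$. Integrating $(v^kv')'$ gives $4(k+1)v_{k+1}=(2k+1)v_k+2kv_{k-1}$ for $k\geq1$. Hence
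\begin{equation}
I=\frac{15579\,\phi_0+2131\sqrt2}{96\,\pi^{3/2}}.
\end{equation}
Inserting this into Eq.~(\ref{zeta3I}) gives Eq.~(\ref{zeta3}). Its two terms are $1.3949\ldots$ and $1.3340\ldots$, so $\zeta_3>0$.

\begin{thebibliography}{99}

\bibitem{MGP} C. T. MacDonald, J. H. Gibbs, and A. C. Pipkin, Biopolymers \textbf{6}, 1 (1968).

\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim, and V. Pasquier, J. Phys. A \textbf{26}, 1493 (1993).

\bibitem{Shaw} L. B. Shaw, J. P. Sethna, and K. H. Lee, Phys. Rev. E \textbf{70}, 021901 (2004).

\bibitem{Erdmann} D. D. Erdmann-Pham, K. Dao Duc, and Y. S. Song, Cell Syst. \textbf{10}, 183 (2020).

\bibitem{Bahadoran} C. Bahadoran and T. Bodineau, arXiv:1602.06718.

\bibitem{Sly} A. Sly, arXiv:1609.06589.

\bibitem{SN13} J. Szavits-Nossan, J. Phys. A \textbf{46}, 315001 (2013).

\bibitem{SNCR} J. Szavits-Nossan, L. Ciandrini, and M. C. Romano, Phys. Rev. Lett. \textbf{120}, 128101 (2018).

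\bibitem{SRC} J. Szavits-Nossan, M. C. Romano, and L. Ciandrini, Phys. Rev. E \textbf{97}, 052139 (2018). We refer to the version arXiv:1803.00887.

\bibitem{Scott} S. Scott and J. Szavits-Nossan, Phys. Biol. \textbf{17}, 015004 (2020), arXiv:2005.08548.

\bibitem{TASEPy} L. Ciandrini, R. L. Crisostomo, and J. Szavits-Nossan, arXiv:2308.00847.

\bibitem{Reiman} M. I. Reiman and B. Simon, Math. Oper. Res. \textbf{14}, 26 (1989).

\bibitem{Zazanis} M. A. Zazanis, Adv. Appl. Probab. \textbf{24}, 532 (1992).

\bibitem{Baccelli} F. Baccelli and V. Schmidt, Ann. Appl. Probab. \textbf{6}, 138 (1996).

\bibitem{Hasenfuss} F. Baccelli, S. Hasenfuss, and V. Schmidt, Queueing Syst. \textbf{26}, 301 (1997).

\bibitem{Janowsky} S. A. Janowsky and J. L. Lebowitz, J. Stat. Phys. \textbf{77}, 35 (1994).

\bibitem{Costin} O. Costin, J. L. Lebowitz, E. R. Speer, and A. Troiani, arXiv:1207.6555.

\bibitem{Rains} E. M. Rains, arXiv:math/0004082.

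\bibitem{Emrah} E. Emrah, C. Janjigian, and T. Sepp\"al\"ainen, arXiv:2004.04285, Proposition 2.1 and Lemma 3.1.

\bibitem{Pimentel} P. A. Ferrari and L. P. R. Pimentel, Ann. Probab. \textbf{33}, 1235 (2005).

\bibitem{Hardy} G. H. Hardy, \textit{Divergent Series} (Clarendon Press, Oxford, 1949), Theorem 32.

\bibitem{Kelly} F. P. Kelly, \textit{Reversibility and Stochastic Networks} (Wiley, Chichester, 1979).

\bibitem{Krug} J. Krug, Braz. J. Phys. \textbf{30}, 97 (2000).

\bibitem{Glynn} P. W. Glynn and W. Whitt, Ann. Appl. Probab. \textbf{1}, 546 (1991).

\bibitem{Blythe} R. A. Blythe and M. R. Evans, Phys. Rev. Lett. \textbf{89}, 080601 (2002).

\bibitem{Balazs} M. Bal\'azs, E. Cator, and T. Sepp\"al\"ainen, Electron. J. Probab. \textbf{11}, 1094 (2006), Lemma 4.1.

\bibitem{Petrov} L. Petrov and A. Saenz, Probab. Theory Relat. Fields \textbf{182}, 481 (2022), arXiv:1907.09155.

\bibitem{OConnell} N. O'Connell and M. Yor, Stoch. Process. Appl. \textbf{96}, 285 (2001).

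\bibitem{Ferrari} P. L. Ferrari, H. Spohn, and T. Weiss, arXiv:1502.01468, Section 3.2.

\bibitem{Baryshnikov} Yu. Baryshnikov, Probab. Theory Relat. Fields \textbf{119}, 256 (2001).

\bibitem{Benaych} F. Benaych-Georges and C. Houdr\'e, arXiv:1312.3301, Theorem 1.

\end{thebibliography}

\end{document}
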